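\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afr{{\mathfrak A}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Gc{{\mathcal G}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Rc{{\mathcal R}}
\newcommand\QSS{\operatorname{QSS}}
\newcommand\TQSS{\operatorname{TQSS}}
\newcommand\id{\operatorname{id}}
\newcommand\op{^{\mathrm{op}}}
\newcommand\ii{{\mathrm i}}
\newcommand\eps{\epsilon}
\newcommand\vnt{\mathbin{\overline\otimes}}

\begin{document}

\title[Invariant states on free products]{The simplex of invariant KMS states on a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the KMS states on a universal free product of separable C$^*$-algebras that are invariant under a given set of quantum permutations form the Poulsen simplex. For infinitely many nontrivial factors they always do. For finitely many, the only obstruction comes from isolated characters, and it does not depend on the symmetry. We also show that the set of all quantum symmetric states of any unital C$^*$-algebra has dense extreme points. The first result rests on a computation of the center of the von Neumann algebra generated by two subalgebras after an arbitrarily small free rotation of one of them.
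\end{abstract}

\maketitle

\section{Introduction and description of results}

By the de Finetti theorem of K\"ostler and Speicher~\cite{KS09}, invariance of an infinite sequence under Wang's quantum permutation groups $S_n^+$~\cite{W98} amounts to identical distribution and freeness over the tail algebra. Dykema, K\"ostler and Williams~\cite{DKW} studied the corresponding compact convex set $\QSS(A)$ of quantum symmetric states on the universal free product $*_1^\infty A$. Dabrowski, Dykema and Mukherjee~\cite{DDM14} proved that its tracial part $\TQSS(A)$ is a face of the trace simplex and has dense extreme points. Thus it is the Poulsen simplex~\cite{LOS78} when $A$ is separable and has a tracial state that is not a character. (This last condition is needed, as the unitized compact operators show.)

Two extensions are known. Dykema and Mukherjee~\cite{DM} replaced traces by KMS states, obtained a Choquet simplex and described its extreme points, but did not treat their density. Ioana, Spaas and Vigdorovich~\cite{ISV}, following~\cite{Da10} and~\cite{OSV}, determined when the simplex of \emph{all} traces on a finite or infinite free product is the Poulsen simplex. See~\cite{GIV} for surface groups.

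Our main result, Theorem~\ref{thm:main}, settles the density question for any number of factors, any dynamics on the factors and any quantum permutation symmetry. Suppose there are at least two factors, each having a KMS state that is not a character. The invariant KMS states then form a Choquet simplex. Its extreme points are dense, unless there are only finitely many factors and one can choose an isolated, finite dimensional, extreme KMS state on each of them, with all but at most one of these being characters. This contains the weak$^*$ density theorems of~\cite{DDM14} and~\cite{ISV}. It shows that the simplex of~\cite{DM} is the Poulsen simplex. It also covers finite quantum exchangeable sequences, where freeness over a tail algebra is not available: for separable $A$ and $2\le n<\infty$, the $S_n^+$-invariant KMS states on $*_1^nA$ form the Poulsen simplex exactly when $A$ has no isolated character.

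Our second result, Theorem~\ref{thm:pure}, needs neither a trace nor a KMS state. For every unital C$^*$-algebra $A$, the extreme points of $\QSS(A)$ are dense. If $A$ is separable, then even the pure states of $*_1^\infty A$ that belong to $\QSS(A)$ are dense in it.

The main tool is Theorem~\ref{thm:center}. It says that if one of two von Neumann subalgebras is conjugated by $e^{\ii ts}$, where $s$ is a free semicircular element and $t>0$ is arbitrarily small, then the algebra they generate has the central decomposition found for their free product by Dykema~\cite{Dy93,Dy97} and Ueda~\cite{U11}. In the tracial case, Theorem~E of~\cite{ISV} produces a small factorial perturbation inside an iterated amalgamated free product. Its authors ask whether a single free unitary suffices, and whether one can stay inside a given II$_1$ factor. Corollary~\ref{cor:ISV} answers both questions affirmatively, the second for separable subalgebras.

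Conjugation by free unitaries is Voiculescu's liberation~\cite{Vo99}, and it was applied to density questions in~\cite{DDM14} and~\cite{ISV}. We combine it with Popa's rotation of a semicircular pair~\cite{Po07} and with a dimension count in the coarse bimodule, in the spirit of the derivation methods of~\cite{Da10} and~\cite{DI16}. Passing to diagonal subalgebras follows~\cite{Dy93} and~\cite{ISV}, and the tracial form of the obstruction is due to~\cite{OSV} and~\cite{ISV}.

Section~\ref{sec:coarse} contains the dimension count, and Section~\ref{sec:center} uses it to compute centers. Section~\ref{sec:inv} collects facts about invariant KMS states. The two density theorems are proved in Sections~\ref{sec:main} and~\ref{sec:pure}. Algebras, subalgebras and homomorphisms are unital throughout.

\section{Free perturbations and the coarse bimodule}
\label{sec:coarse}

Let $\phi$ be a normal faithful state on a von Neumann algebra, with modular group $\sigma$. We call a von Neumann subalgebra $P$ \emph{expected} if it is globally $\sigma$-invariant. In that case $\sigma$ restricts to the modular group of $P$, so $Z(P)$ lies in the centralizer of $\phi$. Recall that the modular group of a free product is the free product of the modular groups~\cite{U99}.

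An expected subalgebra $P$ is the direct sum of a diffuse algebra $Pd_P$, with $d_P$ a central projection, and of type~I factors. In each of these factors we fix matrix units $(e_{jk})$ diagonalizing the density of $\phi$. With $\lambda_j=\phi(e_{jj})$ we have $\sigma_t(e_{jk})=(\lambda_j/\lambda_k)^{\ii t}e_{jk}$. The projections $e_{jj}$, from all these factors together, are called the \emph{atoms} of $P$.

A \emph{block} of $P$ is a central projection $p$ with $Pp\cong M_n(\Cpx)$ for some $n$, and it is \emph{scalar} if $n=1$. For a block we put
\[
\kappa(p)=\Big(\sum_{j=1}^n\lambda_j^{-1}\Big)^{-1}\le\frac{\phi(p)}{n^2},
\]
so $\kappa(p)=\phi(p)$ if $p$ is scalar. We set $\kappa(0)=0$, and let $\kappa(P)$ be the maximum of $\kappa(p)$ over all blocks, or $0$ if there are none. Note that $\kappa(P)=1$ only if $P=\Cpx1$, and that $\kappa(P)\ge\frac12$ if $\dim P=2$.

Here is the setting for this section and the next. Let $\phi$ be a normal faithful state on $\Mcal_0$, and let $P,Q_0\subseteq\Mcal_0$ be expected subalgebras different from $\Cpx1$. Let $s$ be a standard semicircular element, fix $t>0$, and put
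\begin{equation}\label{eq:setting}
\begin{gathered}
(\Mcal,\phi)=(\Mcal_0,\phi)*(W^*(s),\tau),\qquad U=e^{\ii ts},\\
Q=UQ_0U^*,\qquad N=P\vee Q.
\end{gathered}
\end{equation}
The conclusions of the lemmas in this section are symmetric in $P$ and $Q$. They also apply to expected subalgebras of $P$ and $Q$ other than $\Cpx1$.

Let $\Rc$ be the centralizer of $\phi$ in $\Mcal$. It is finite and contains $W^*(s)$, so it is diffuse. It follows that
\begin{equation}\label{eq:split}
\begin{gathered}
\text{each block of an expected subalgebra $L\subseteq\Mcal$ is a sum}\\
\text{of two nonzero projections in $L'\cap\Rc$.}
\end{gathered}
\end{equation}
Indeed, take $\sum_je_{j1}fe_{1j}$ and its complement in the block, where $f\in\Rc$ is a proper nonzero subprojection of $e_{11}$.

Let $\Omega\in L^2(\Mcal)$ be the cyclic vector, and write $\xi b=Jb^*J\xi$ for the right action. The coarse bimodule is $H=L^2(\Mcal)\otimes L^2(\Mcal)$, with $a(\xi\otimes\eta)b=a\xi\otimes\eta b$. We regard $\Mcal\vnt\Mcal\op$ as acting on it. A vector $\xi$ in a bimodule is \emph{$P$-central} if $a\xi=\xi\sigma_{\ii/2}(a)$ for all entire analytic $a\in P$. Such a vector commutes with $P\cap\Rc$. For example, $x\Omega$ is $P$-central whenever $x$ commutes with $P$. The space of $P$-central vectors in $H$ is denoted $H^P$.

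\begin{lemma}\label{lem:dense}
If $z,w\in N'\cap\Rc$ are orthogonal projections, then $zH^Pw+zH^Qw$ is dense in $zHw$.
\end{lemma}
\begin{proof}
Let $\widehat\Mcal=\Mcal*W^*(s')$, with $s'$ another standard semicircular element. Let $\theta_\eps$ be the state preserving automorphism of $\widehat\Mcal$ that fixes $\Mcal_0$ and rotates the pair $(s,s')$, so that $\theta_\eps(s)=(\cos\eps)s+(\sin\eps)s'$. By Duhamel's formula we have, in norm,
\[
v_\eps:=\theta_\eps(U)U^*=1+\eps k+O(\eps^2),\qquad
k=\ii t\int_0^1e^{\ii rts}s'e^{-\ii rts}\,dr=-k^*.
\]
The element $x_\eps=\theta_\eps(z)$ commutes with $P$ and with $v_\eps Qv_\eps^*$. Hence $y_\eps=v_\eps^*x_\eps v_\eps$ commutes with $Q$. All these elements lie in the centralizer, and $\|x_\eps-z\|_2\to0$. Therefore
\begin{equation}\label{eq:deriv}
\lim_{\eps\to0}\eps^{-1}(x_\eps\Omega-y_\eps\Omega)=(kz-zk)\Omega.
\end{equation}

By freeness, $a\Omega\otimes\Omega b\mapsto a(s'\Omega)b$ extends to an $\Mcal$-bimodule isometry $V:H\to L^2(\widehat\Mcal)$. Its adjoint takes central vectors to central vectors. Applying $V^*$ to~\eqref{eq:deriv} shows that $\zeta z-z\zeta$ is in the closure of $H^P+H^Q$, where
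\[
\zeta=V^*k\Omega=\ii t\int_0^1e^{\ii rts}\Omega\otimes\Omega e^{-\ii rts}\,dr.
\]
Multiplying by $z$ on the left and $w$ on the right, we see that $z\zeta w$ is in the closure of $zH^Pw+zH^Qw$.

This closure is invariant under the commutant $\Mcal'\vnt\Mcal$ of the bimodule action, so it suffices to show that $\zeta$ is cyclic for $\Mcal'\vnt\Mcal$. Since $s\in\Rc$, we have
\[
\zeta=g(JsJ\otimes1,1\otimes s)(\Omega\otimes\Omega),\qquad g(x,y)=\frac{e^{\ii t(x-y)}-1}{x-y}.
\]
The function $g$ is nonzero almost everywhere for the product of two semicircle laws. Thus $\zeta$ is the image of the cyclic vector $\Omega\otimes\Omega$ under an injective normal operator in $\Mcal'\vnt\Mcal$, and is therefore cyclic.
\end{proof}

\begin{lemma}\label{lem:diffuse}
We have $d_PH^P=0$.
\end{lemma}
\begin{proof}
Let $\xi\in H^P$. For entire analytic $a,b\in P$, centrality gives $\langle ab\xi,\xi\rangle=\langle\sigma_\ii(b)a\xi,\xi\rangle$. So $\langle\,\cdot\,\xi,\xi\rangle$ is a normal KMS functional on $P$, and it equals $\phi(h\,\cdot\,)$ for a positive operator $h$ affiliated with $Z(P)$.

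Suppose $d_P\xi\ne0$, and choose a nonzero central projection $c\le d_P$ on which $h$ is bounded and bounded below. Then $a\Omega\mapsto ah^{-1/2}c\xi$ embeds the bimodule $L^2(Pc)$ in $H$. Consequently, the two actions on $L^2(Pc)$ combine to give a normal representation of $Pc\vnt(Pc)\op$.

For every finite partition $(c_j)$ of $c$ into central projections, $\sum_jc_j\otimes c_j\op$ acts as the identity in this representation. If $Z(Pc)$ were diffuse, these projections could be made to tend strongly to $0$. So, after shrinking $c$, we may assume that $Pc$ is a factor. Then $Pc\vnt(Pc)\op\cong B(L^2(Pc))$, and $Pc$ is a type~I factor. This contradicts $c\le d_P$.
\end{proof}

Let $(p_j)$ and $(q_l)$ be the atoms of $P$ and of $Q$, and set
\[
f_P=\sum_jp_j\otimes p_j\op,\qquad f_Q=\sum_lq_l\otimes q_l\op.
\]

\begin{lemma}\label{lem:count}
Let $z,w\in N'\cap\Rc$ be nonzero orthogonal projections. Put $\mu_j=\phi(zp_j)/\phi(z)$ and $\nu_l=\phi(zq_l)/\phi(z)$, and define $\mu_j'$ and $\nu_l'$ in the same way from $w$. Then
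\begin{equation}\label{eq:count}
\sum_j\mu_j\mu_j'+\sum_l\nu_l\nu_l'\ge1,
\end{equation}
with equality only if $(z\otimes w\op)(f_P\wedge f_Q)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diffuse}, $f_P$ fixes the vectors of $H^P$ and $f_Q$ fixes those of $H^Q$. By Lemma~\ref{lem:dense}, $z\otimes w\op\le f_P\vee f_Q$. All three projections belong to the finite algebra $\Rc\vnt\Rc\op$, and $z\otimes w\op$ commutes with $f_P$ and $f_Q$. Cut down by $z\otimes w\op$ and use $\operatorname{tr}(e\vee f)+\operatorname{tr}(e\wedge f)=\operatorname{tr}(e)+\operatorname{tr}(f)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p\in P\cap\Rc$ and $q\in Q\cap\Rc$ be projections different from $0$ and $1$. Then
\begin{enumerate}[(a)]
\item $p\wedge q=0$ or $p^\perp\wedge q^\perp=0$;
\item $p$ and $q$ do not commute;
\item $W^*(p,q)$ has no $2\times2$ block; equivalently, $pqp$ has no eigenvalue in $(0,1)$.
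\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:count} for the algebras $W^*(p)$ and $W^*(q)$. If (a) failed, then $z=p\wedge q$ and $w=p^\perp\wedge q^\perp$ would make the left side of~\eqref{eq:count} zero.

If $p$ and $q$ commuted, then (a), applied to $(p,q)$ and to $(p,q^\perp)$, would force one of $p,p^\perp,q,q^\perp$ to vanish. This gives~(b).

For (c), split a $2\times2$ block as $z+w$ by~\eqref{eq:split}. All four sequences in~\eqref{eq:count} equal $(\frac12,\frac12)$, so equality holds there. But the nonzero projection $(z\otimes w\op)\cdot\frac12\sum_{j,k}e_{jk}\otimes e_{kj}\op$ has range consisting of vectors that commute with $p$ and $q$. It therefore lies under $f_{W^*(p)}\wedge f_{W^*(q)}$, a contradiction.
\end{proof}

\section{Centers of free perturbations}
\label{sec:center}

For a scalar block $p$ of $P$, let $z_p=\bigwedge_v vpv^*$, where $v$ runs through the unitaries of $Q$. This is the largest subprojection of $p$ commuting with $Q$. It is central in $P\vee Q$, and $P$ acts on it by scalars. So for each block $q$ of $Q$, the projection $z_pq$ is zero or a block of $P\vee Q$. For scalar blocks $q$ of $Q$ we define $z_q$ symmetrically.

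The first lemma involves no perturbation.

\begin{lemma}\label{lem:rank}
Let $P$ and $Q$ be any two expected subalgebras of a von Neumann algebra with normal faithful state $\phi$. If $p$ is a scalar block of $P$ and $q$ is a block of $Q$, then $\kappa(z_pq)\ge\kappa(q)-\phi(p^\perp)$.
\end{lemma}
\begin{proof}
For later use, let $Qq$ be any type~I factor summand of $Q$, with matrix units $(e_{jk})$, and let $m$ be finite and at most its size. Let $R_m$ be the $m\times m$ matrix whose first row is $(e_{11}p^\perp,\ldots,e_{1m}p^\perp)$ and whose other rows vanish. It lies in the centralizer of the functional $(x_{jk})\mapsto\sum_j\lambda_j^{-1}\phi(x_{jj})$, so this functional takes the same value on its left and right supports.

The left support is $\operatorname{diag}(r_m,0,\ldots,0)$, where $r_m\le e_{11}$ is the join of the range projections of the $e_{1j}p^\perp$ for $j\le m$. The right support is at most $1\otimes p^\perp$. Hence
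\begin{equation}\label{eq:rank}
\lambda_1^{-1}\phi(r_m)\le\phi(p^\perp)\sum_{j\le m}\lambda_j^{-1},
\end{equation}
with equality if the right support is $1\otimes p^\perp$.

Now let $q$ be an $n\times n$ block. Since $1-z_p$ projects onto the closed span of the ranges of $Qp^\perp$, we have $r_n=e_{11}(1-z_p)$. The KMS condition gives $\phi(z_pe_{jj})=\lambda_j\lambda_1^{-1}\phi(z_pe_{11})$. Thus
\begin{equation}\label{eq:kz}
\kappa(z_pq)=\kappa(q)\big(1-\lambda_1^{-1}\phi(r_n)\big),
\end{equation}
and the lemma follows from~\eqref{eq:rank}.
\end{proof}

We return to the setting~\eqref{eq:setting}.

\begin{lemma}\label{lem:exc}
Let $p$ be a scalar block of $P$. Then $z_p$ is the sum of the projections $z_pq$ over the blocks $q$ of $Q$ with $\kappa(q)>\phi(p^\perp)$, and for these $\kappa(z_pq)=\kappa(q)-\phi(p^\perp)$. The same holds with $P$ and $Q$ interchanged.
\end{lemma}
\begin{proof}
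Write $z=z_p$. We have $0\ne p^\perp\le1-z$ and $zH^Pp^\perp=zp^\perp H^P=0$. By Lemma~\ref{lem:dense}, $zH^Qp^\perp$ is dense in $zHp^\perp$. By Lemma~\ref{lem:diffuse}, this forces $zd_Q=0$.

Let $Qq$ be a type~I factor summand with $zq\ne0$, and keep the notation of the previous proof. Write $\sigma_{\ii/2}(e_{1j})=c_je_{1j}$. The map $\xi\mapsto(c_j^{-1}e_{1j}\xi)_{j\le m}$ takes $zHp^\perp$ onto $(ze_{11}Hp^\perp)^m$. For $\xi\in H^Q$, it sends $z\xi p^\perp$ to $(ze_{11}\xi e_{1j}p^\perp)_{j\le m}$. Therefore right multiplication by $R_m$, acting on $(ze_{11}H)^m$, has range dense in $(ze_{11}Hp^\perp)^m$. This means that the right support of $R_m$ is $1\otimes p^\perp$.

So equality holds in~\eqref{eq:rank} for every $m$. The left side is at most $1$ and each $\lambda_j^{-1}\ge1$, so $q$ is a block. Now~\eqref{eq:kz} gives $0<\kappa(zq)=\kappa(q)-\phi(p^\perp)$. Conversely, $\kappa(q)>\phi(p^\perp)$ implies $zq\ne0$, by Lemma~\ref{lem:rank}.
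\end{proof}

\begin{lemma}\label{lem:num}
Let $\mu,\mu',\nu,\nu'$ be nonnegative sequences, each of sum at most $1$, that satisfy~\eqref{eq:count}. Suppose $\max\mu+\max\nu\le1$ and $\max\mu'+\max\nu'\le1$, where an empty sequence has maximum $0$. Then $\mu=\mu'$ and $\nu=\nu'$. Moreover, either one of $\mu,\nu$ is a unit point mass and the other is zero, or both are uniform distributions on two points.
\end{lemma}
\begin{proof}
With $a=\max\mu$ and $b=\max\nu$, we have
\[
1\le\sum\mu_j\mu_j'+\sum\nu_l\nu_l'\le a\sum\mu_j'+b\sum\nu_l'\le a+b\le1.
\]
If $b=0$, then $\mu=\mu'$ is a unit point mass, and so $\nu'=0$. The same reasoning applies if any of the other three sequences vanishes.

If none vanishes, then $\mu'$ is a probability distribution supported where $\mu$ is maximal, and likewise with $\mu$ and $\mu'$ interchanged. So $\mu=\mu'$ is uniform on $1/a$ points. Similarly, $\nu=\nu'$ is uniform on $1/b$ points. Since $a+b=1$, we get $a=b=\frac12$.
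\end{proof}

\begin{thm}\label{thm:center}
In the setting~\eqref{eq:setting}, the following hold for every $t>0$.
\begin{enumerate}[(a)]
\item The blocks of $N$ are in bijection with the pairs $(p,q)$ of blocks of $P$ and $Q$ such that $\kappa(p)+\kappa(q)>1$. On the block corresponding to $(p,q)$, the value of $\kappa$ is $\kappa(p)+\kappa(q)-1$. In particular,
\[
\kappa(N)=\max\big(0,\kappa(P)+\kappa(Q)-1\big).
\]
\item Let $1-r$ be the sum of the blocks of $N$. Unless $\dim P=\dim Q=2$, we have $r(N'\cap\Rc)=\Cpx r$.
\end{enumerate}
Thus, if $\kappa(P)+\kappa(Q)\le1$ and $P$ and $Q$ are not both two dimensional, then $N$ is a factor.
\end{thm}
\begin{proof}
Define $1-r$ for now to be the join of the projections $z_p$, over all scalar blocks $p$ of $P$ and of $Q$. If $\kappa(p)+\kappa(q)>1$, then at least one of $p,q$ is scalar, and if both are, then $z_pq=p\wedge q=z_qp$. So by Lemma~\ref{lem:exc}, $1-r$ is a sum of blocks, and these are exactly as listed in~(a).

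We will use the following observation.
\begin{equation}\label{eq:under}
\text{If a projection $z\in N'\cap\Rc$ lies under an atom, then $z\le1-r$.}
\end{equation}
Say $0\ne z\le p$, with $p$ an atom of $P$. If $p$ were not central, there would be $v\in P$ with $v^*v=p$ and $vv^*\perp p$, giving $vzv^*=zvv^*=0$ and $z=0$. So $p$ is a scalar block and $z\le z_p$.

It suffices to prove~(b) for this $r$. Indeed, by~\eqref{eq:split} there is then no block under $r$. If $\dim P=\dim Q=2$, the same is true by~\eqref{eq:under} and Lemma~\ref{lem:two}(c). So suppose that $r=z+w$ for nonzero projections $z,w\in N'\cap\Rc$. We will deduce that $\dim P=\dim Q=2$.

\smallskip\noindent
\emph{Step 1: each of $P$ and $Q$ is $\Cpx^2$ or $M_2(\Cpx)$.}
Let $P_1$ be generated by $Pd_P$ and the atoms $p_j$, and define $Q_1$ similarly. The projection $e=\sum_{j,l}p_j\wedge q_l$ is central in $P_1\vee Q_1$. By Lemma~\ref{lem:two}(a), any two of its nonzero summands have the same $j$ or the same $l$. Hence $e$ is zero or lies under a single atom. Put $g=1-e$. By~\eqref{eq:under}, both $z'=zg$ and $w'=g-z'\ge wg$ are nonzero.

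Apply Lemma~\ref{lem:count} to $P_1,Q_1$ and $z',w'$. Since $g(p_j\wedge q_l)=0$, we have $\mu_j+\nu_l\le1$ and $\mu_j'+\nu_l'\le1$. So Lemma~\ref{lem:num} applies.

Suppose $\mu=\mu'$ is a point mass at $j$ and $\nu=\nu'=0$. Then $g\le p_j$ and $g\le d_Q$. As $e\le d_Q^\perp$, we get $d_Q=g\le p_j$. Now $p_j\wedge d_Q=g$ and $p_j^\perp\wedge d_Q^\perp=p_j^\perp$ are both nonzero, contrary to Lemma~\ref{lem:two}(a). The symmetric case is excluded in the same way.

Thus, after renumbering, $\mu=\mu'$ and $\nu=\nu'$ are uniform on $\{1,2\}$. If $p_1+p_2\ne1$, then $1-p_1-p_2\le e$, so $p_j\wedge q_l\ne0$ for some $j\notin\{1,2\}$ and some $l$. For the pair of projections $p_j\wedge q_l$ and $z'$, the left side of~\eqref{eq:count} is then at most $\frac12$, which is impossible. So $p_1+p_2=1$, and likewise $q_1+q_2=1$.

\smallskip\noindent
\emph{Step 2: neither algebra is $M_2(\Cpx)$.}
By symmetry, suppose $P\cong M_2(\Cpx)$. Write $p=p_1$ and $q=q_1$, so $Q_1=W^*(q)$, and let $v\in P$ be the matrix unit with $v^*v=p$ and $vv^*=p^\perp$. The elements
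\[
x=pqp,\qquad y=v^*qv
\]
belong to $p\Rc p$.

Form $z_q$ and $z_{q^\perp}$ for the pair $(P,Q_1)$. Since $\kappa(P)\le\frac14$, Lemma~\ref{lem:exc} shows that at most one of them is nonzero. Put $g=1-z_q-z_{q^\perp}$. With this new $g$, \eqref{eq:under} again shows that $z'=zg$ and $w'=g-z'$ are nonzero. Let $H_0=z'pHpw'$, and let $X$ and $Y$ be the operators $[x,\cdot\,]$ and $[y,\cdot\,]$ on $H_0$. They are self-adjoint elements of the finite algebra $(z'p\Rc pz')\vnt(w'p\Rc pw')\op$, whose normalized trace we denote by $\operatorname{tr}$.

Let $\xi\in H_0$. By Lemma~\ref{lem:dense}, there are $\xi_n\in z'H^Pw'$ and $\eta_n\in z'H^{Q_1}w'$ with $\xi_n+\eta_n\to\xi$. We have $[q,\eta_n]=0$. Since $p$ commutes with $\xi$ and $\xi_n$, we also have $[p,\eta_n]\to0$. Hence
\[
[x,p\eta_np]\to0,\qquad[p^\perp qp^\perp,p^\perp\eta_np^\perp]\to0.
\]
Put $\zeta_n=p\xi_np\in H_0$. The first limit gives $X\zeta_n\to X\xi$. Since $p^\perp(\xi_n+\eta_n)p^\perp\to0$, the second gives $[p^\perp qp^\perp,p^\perp\xi_np^\perp]\to0$. Centrality of $\xi_n$ yields $\zeta_n=c\,v^*\xi_nv$, where $\sigma_{\ii/2}(v)=cv$. Therefore
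\[
Y\zeta_n=c\,v^*[p^\perp qp^\perp,p^\perp\xi_np^\perp]v\to0.
\]

It follows that the column operator $\xi\mapsto(X\xi,Y\xi)$ has range dense in $\overline{XH_0}\oplus\overline{YH_0}$. Comparing the traces of its left and right supports gives $\operatorname{tr}(\operatorname{supp}X)+\operatorname{tr}(\operatorname{supp}Y)\le1$, that is,
\begin{equation}\label{eq:kers}
\operatorname{tr}(\ker X)+\operatorname{tr}(\ker Y)\ge1.
\end{equation}

By Lemma~\ref{lem:two}(c), the only possible eigenvalues of $x$ and $y$ are $0$ and $1$. Writing $q^{(1)}=q$ and $q^{(0)}=q^\perp$, the eigenprojections in $p\Rc p$ are
\[
x_a=p\wedge q^{(a)},\qquad y_b=v^*(p^\perp\wedge q^{(b)})v\qquad(a,b\in\{0,1\}).
\]
The kernel projection of $X$ is $\sum_az'x_a\otimes(w'x_a)\op$, and similarly for $Y$. So~\eqref{eq:kers} is the inequality~\eqref{eq:count} for $\mu_a=\phi(z'x_a)/\phi(z'p)$ and $\nu_b=\phi(z'y_b)/\phi(z'p)$, with $\mu',\nu'$ defined from $w'$.

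We claim that $g(x_a\wedge y_b)=0$. If $a\ne b$, then $x_a=0$ or $y_b=0$ by Lemma~\ref{lem:two}(a). If $a=b$ and $f=x_a\wedge y_a$, then $f+vfv^*$ commutes with $P$ and lies under $q^{(a)}$, hence under $z_{q^{(a)}}\le1-g$. This proves the claim, so Lemma~\ref{lem:num} applies.

In each of its alternatives, $\mu=\mu'$ or $\nu=\nu'$ has sum $1$. Thus $xg$ or $yg$ is a projection, and so $pg$ and $qg$ commute. Also $q(1-g)$ is $0$ or $1-g$. Therefore $p$ and $q$ commute, contrary to Lemma~\ref{lem:two}(b).
\end{proof}

\begin{cor}\label{cor:many}
Let $(M_i)_{i\in I}$ be expected subalgebras of $\Mcal_0$ such that $\sum_i(1-\kappa(M_i))>1$. In the free product of $\Mcal_0$ with a free semicircular family $(s_i)_{i\in I}$, the algebra $\bigvee_ie^{\ii ts_i}M_ie^{-\ii ts_i}$ is a factor for every $t>0$.
\end{cor}
\begin{proof}
Choose a minimal finite set of indices over which the sum exceeds $1$, and call them $1,\ldots,m$. Then $m\ge2$, and none of $M_1,\ldots,M_m$ is $\Cpx1$. Let $N_k=\bigvee_{i\le k}e^{\ii ts_i}M_ie^{-\ii ts_i}$. Theorem~\ref{thm:center} applies to $N_k$ and $M_{k+1}$, with $s=s_{k+1}$ and the other $s_i$ absorbed into $\Mcal_0$.

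By part~(a) and induction, $1-\kappa(N_{m-1})=\sum_{i<m}(1-\kappa(M_i))$. So $\kappa(N_{m-1})+\kappa(M_m)<1$, and these two algebras are not both two dimensional. By part~(b), $N_m$ has trivial relative commutant in the centralizer of the whole free product. This relative commutant contains the center in question.
\end{proof}

In the tracial case, $\kappa(M_i)$ is at most the largest trace of a minimal projection of $M_i$. So the hypotheses of the next result hold under those of Theorem~E of~\cite{ISV}. It will not be needed later.

\begin{cor}\label{cor:ISV}
Let $M_1,M_2\ne\Cpx1$ be von Neumann subalgebras of a tracial von Neumann algebra $M$, not both two dimensional, with $\kappa(M_1)+\kappa(M_2)\le1$.
\begin{enumerate}[(a)]
\item For every $t>0$, the algebra $M_1\vee e^{\ii ts}M_2e^{-\ii ts}$ is an irreducible II$_1$ subfactor of $M*W^*(s)\cong M*L(\mathbf Z)$.
\item Suppose $M$ is a II$_1$ factor and $M_1,M_2$ have separable preduals. Then the unitaries $v\in M$ for which $M_1\vee vM_2v^*$ is a II$_1$ factor form a dense $G_\delta$ set in the norm topology.
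\end{enumerate}
\end{cor}
\begin{proof}
Part~(a) is a case of Theorem~\ref{thm:center}. For~(b), take separable weakly dense C$^*$-subalgebras $B_i\subseteq M_i$. The pair $B_1,vB_2v^*$ defines a trace $\tau_v$ on $B_1*B_2$, which depends continuously on $v$. The traces generating II$_1$ factors are the extreme ones with infinite dimensional GNS space, so they form a countable intersection of open sets $O_k$.

Fix $v$. By Popa's theorem~\cite{Po95}, the ultrapower $M^\omega$ contains a standard semicircular element free from the separable algebra $M_1\vee vM_2v^*$. Represent it by self-adjoint $s_n\in M$ with $\|s_n\|\le2$. By~(a), $\lim_{n\to\omega}\tau_{e^{\ii ts_n}v}\in O_k$ for every $t>0$. Hence each of the open sets $\{v\mid\tau_v\in O_k\}$ is norm dense, and Baire's theorem applies.
\end{proof}

\section{Invariant KMS states}
\label{sec:inv}

Let $A$ be a C$^*$-algebra with a point-norm continuous one-parameter automorphism group $\alpha$. Let $K(A)$ be the compact convex set of its KMS states at inverse temperature $-1$, and $\partial K(A)$ the set of its extreme points. Other nonzero inverse temperatures reduce to this one by rescaling, and trivial $\alpha$ gives the tracial states.

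We use the following standard facts (see Section~5.3 of~\cite{BR97}). The KMS states are the states $\omega=\phi\circ\pi$, where $\phi$ is a normal faithful state on a von Neumann algebra and $\pi$ is a $*$-homomorphism that is \emph{covariant}, meaning $\sigma_t\circ\pi=\pi\circ\alpha_t$. The GNS von Neumann algebra of $\omega$ is then $\pi(A)''$. The positive KMS functionals below $\omega$ are the $\phi(c\,\pi(\cdot))$ with $c\in Z(\pi(A)'')$ and $0\le c\le1$. Consequently, $\partial K(A)$ consists of the factor states in $K(A)$, and distinct ones are disjoint.

For $\theta\in\partial K(A)$, let $p_\theta\in A^{**}$ be the central support of its GNS representation. Then $\omega(p_\theta)$ is the largest $c$ with $c\theta\le\omega$. We say $\theta$ is \emph{finite dimensional} if its GNS algebra is, and \emph{isolated} if it is an isolated point of $\partial K(A)$. An \emph{isolated character} is an isolated point of $\partial K(A)$ that is multiplicative. Writing $\kappa(\omega)=\kappa(\pi(A)'')$, we have
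\begin{equation}\label{eq:kappa}
\kappa(\omega)=\max_\theta\kappa(\theta)\,\omega(p_\theta),
\end{equation}
where $\theta$ runs over the finite dimensional points of $\partial K(A)$. Here $\kappa(\theta)=1$ for a character and $\kappa(\theta)\le\frac14$ otherwise. In particular, $\kappa$ is convex.

\begin{lemma}\label{lem:isol}
If $\theta$ is isolated, then $\omega(p_\theta)\to1$ as $\omega\to\theta$ in $K(A)$.
\end{lemma}
\begin{proof}
Write $\omega$ as the barycenter of a probability measure $m_\omega$ on the closure of $\partial K(A)$. The set $\{\theta\}$ is clopen in this closure. As $\omega\to\theta$, every cluster point of $m_\omega$ has barycenter $\theta$, and hence is the point mass at $\theta$. So $\omega(p_\theta)\ge m_\omega(\{\theta\})\to1$.
\end{proof}

Now let $(A_i,\alpha^i)_{i\in I}$ be a family of such systems. We suppose $I$ is partitioned into \emph{classes}, in each of which the systems are copies of a single one. Let $\Afr=*_{i\in I}A_i$ be the universal free product, with embeddings $\iota_i$ and automorphism group $*_i\alpha^i$. The \emph{marginals} of a state $\psi$ on $\Afr$ are $\psi_i=\psi\circ\iota_i$.

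By a \emph{quantum permutation} we mean a matrix $u=(u_{ij})_{i,j\in I}$ of projections on a Hilbert space, such that $u_{ij}=0$ unless $i$ and $j$ are in the same class, and such that each row and column has finitely many nonzero entries, with sum $1$. Fix any set $\Gc$ of quantum permutations. A scalar function $F$ on a product of $m$ classes is \emph{fixed} if
\[
\sum_{j_1,\ldots,j_m}u_{i_1j_1}\cdots u_{i_mj_m}F(j_1,\ldots,j_m)=F(i_1,\ldots,i_m)1
\]
for all $u\in\Gc$ and all $(i_1,\ldots,i_m)$ in that product. A functional $\psi$ on $\Afr$ is \emph{invariant} if all its moment functions
\[
(j_1,\ldots,j_m)\mapsto\psi\big(\iota_{j_1}(a_1)\cdots\iota_{j_m}(a_m)\big)
\]
are fixed. Let $K_\Gc$ be the compact convex set of invariant states in $K(\Afr)$. Taking $m=1$ shows that, for invariant $\psi$,
\begin{equation}\label{eq:marg}
u_{ij}\ne0\text{ for some }u\in\Gc\quad\Longrightarrow\quad\psi_i=\psi_j.
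\end{equation}

For example, $\Gc$ may be empty, or a group of ordinary permutations, or the fundamental matrix of a closed quantum subgroup of $S_n^+$. If $I=\Nats$ is a single class and $\Gc$ consists of the fundamental matrices of all the $S_n^+$, extended by the identity, then the invariant states form $\QSS(A)$. In that case $K_\Gc$ is the simplex of~\cite{DM}, and for trivial dynamics it is $\TQSS(A)$.

\begin{lemma}\label{lem:simplex}
If $K_\Gc$ is nonempty, then it is a Choquet simplex.
\end{lemma}
\begin{proof}
Let $\psi=\phi\circ\pi\in K_\Gc$, with $\pi$ the GNS representation and $M=\pi(\Afr)''$. Let $u\in\Gc$ act on the Hilbert space $\mathcal K$. The formulas $\iota_i(a)\mapsto\sum_ju_{ij}\otimes\pi(\iota_j(a))$ define a representation of $\Afr$ on $\mathcal K\otimes L^2(M)$. The vectors $k\otimes x'\Omega$ with $x'\in M'$ are total, and by invariance each gives a functional dominated by a multiple of $\psi$. So this representation extends to a normal $*$-homomorphism $\beta_u:M\to B(\mathcal K)\vnt M$ with $(\id\otimes\phi)\circ\beta_u=\phi(\cdot)1$.

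For $c\in Z(M)_+$, the functional $\phi(c\,\pi(\cdot))$ is invariant if and only if
\[
(\id\otimes\phi)\big((1\otimes c)\beta_u(x)\big)=\phi(cx)1\qquad(x\in M,\ u\in\Gc).
\]
This holds if $\beta_u(c)=1\otimes c$ for all $u\in\Gc$. Conversely, if it holds, then taking $x=c$ gives $(\id\otimes\phi)\big((\beta_u(c)-1\otimes c)^2\big)=0$, so $\beta_u(c)=1\otimes c$.

Thus the interval $[0,\psi]$ in the cone generated by $K_\Gc$ is order isomorphic to the positive unit ball of an abelian von Neumann algebra. Any two elements of the cone lie below their sum, so the cone is a lattice.
\end{proof}

\begin{lemma}\label{lem:free}
\begin{enumerate}[(a)]
\item If $\omega_i\in K(A_i)$ and $\omega_i=\omega_j$ whenever $u_{ij}\ne0$ for some $u\in\Gc$, then the free product state $*_i\omega_i$ lies in $K_\Gc$.
\item Let $\psi=\phi\circ\pi\in K_\Gc$, with $\pi$ covariant, and put $\pi_i=\pi\circ\iota_i$. Adjoin freely a free semicircular family $(s_i)_{i\in I}$, and let $t_i\ge0$ depend only on the class of $i$. Then the homomorphisms $e^{\ii t_is_i}\pi_i(\cdot)e^{-\ii t_is_i}$ define an element of $K_\Gc$, which tends to $\psi$ as $\sup_it_i\to0$.
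\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the homomorphisms involved are covariant, so the states are KMS. The convergence in~(b) is clear.

For invariance we argue as in Proposition~3.1 of~\cite{KS09}. Suppose $F$ and $F'$ are fixed, and form their product, placing the variables of $F'$ consecutively at some position among those of $F$. Summing first over the variables of $F'$ shows that this product is fixed. By the moment--cumulant formulas over noncrossing partitions, it follows that all moment functions of a family are fixed if and only if all its free cumulant functions are.

In~(a), a cumulant vanishes unless $j_1=\cdots=j_m$, and then it is determined by $\omega_{j_1}$. It is fixed because $\sum_ju_{i_1j}\cdots u_{i_mj}$ is zero unless $i_1=\cdots=i_m$, in which case the summands are the $u_{i_1j}$.

In~(b), the cumulants of the elements $\pi_j(a)$ are fixed by hypothesis, those of the $s_j$ are fixed as in~(a), and mixed cumulants vanish. So all joint moment functions of these elements are fixed. Expanding the exponentials and using $u_{ij}u_{ij'}=\delta_{jj'}u_{ij}$ finishes the proof.
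\end{proof}

\section{The simplex of invariant KMS states}
\label{sec:main}

We keep the notation of Section~\ref{sec:inv}. When $I$ is finite, characters of large weight have to be removed before perturbing, and this must be done without destroying invariance.

\begin{lemma}\label{lem:remove}
Suppose $I$ is finite, and let $J$ be a class whose algebra $A$ has no isolated character. Every $\psi\in K_\Gc$ is a limit of states $\psi'\in K_\Gc$ that satisfy $\kappa(\psi_j')<\frac12$ for all $j\in J$ and agree with $\psi$ on $*_{i\notin J}A_i$.
\end{lemma}
\begin{proof}
Write $\psi=\phi\circ\pi$, and extend each $\pi_i=\pi\circ\iota_i$ normally to $A_i^{**}$. The moment functions remain fixed, by separate weak$^*$ continuity.

Let $S$ be the finite set of characters $\chi\in K(A)$ such that $\psi_j(p_\chi)\ge\frac14$ for some $j\in J$. For each $\chi\in S$, let $\omega_\chi$ be the average of four distinct points of $\partial K(A)$ close to $\chi$. Let $(L,\omega)$ be the tensor product of the GNS von Neumann algebras of the $\omega_\chi$, and let $\rho_\chi:A\to L$ be the canonical homomorphisms. Define $\pi_i'=\pi_i\otimes1$ for $i\notin J$, and
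\[
\pi_j'(a)=\pi_j\Big(a-\sum_{\chi\in S}ap_\chi\Big)\otimes1+\sum_{\chi\in S}\pi_j(p_\chi)\otimes\rho_\chi(a)\qquad(j\in J).
\]
These $*$-homomorphisms are covariant for $\phi\otimes\omega$, so they define a KMS state $\psi'$. Its moment functions are linear combinations of moment functions of the extended $\pi_i$, so $\psi'\in K_\Gc$.

The coefficients in these combinations are moments of the $\rho_\chi$. As $\omega_\chi\to\chi$, they converge to the values obtained on replacing each $\rho_\chi(a)$ by $\chi(a)1$. Since $ap_\chi=\chi(a)p_\chi$, this gives $\psi'\to\psi$. Finally,
\[
\psi_j'=\Big(\psi_j-\sum_{\chi\in S}\psi_j(p_\chi)\chi\Big)+\sum_{\chi\in S}\psi_j(p_\chi)\omega_\chi.
\]
Every character has weight less than $\frac14$ in the first term and at most $\frac14$ in the second. Now use~\eqref{eq:kappa}.
\end{proof}

\begin{thm}\label{thm:main}
Suppose $I$ has at least two elements and each $A_i$ has a KMS state that is not a character. For every set $\Gc$ of quantum permutations, $K_\Gc$ is a Choquet simplex with more than one point, and the following are equivalent:
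\begin{enumerate}[(i)]
\item the factor states in $K_\Gc$ are dense in $K_\Gc$;
\item the extreme points of $K_\Gc$ are dense in $K_\Gc$;
\item the set of extreme points of $K_\Gc$ has no isolated point;
\item $I$ is infinite, or there is no family of isolated, finite dimensional states $\theta_i\in\partial K(A_i)$, $i\in I$, of which all but at most one are characters.
\end{enumerate}
If $I$ is countable and the $A_i$ are separable, then these conditions hold if and only if $K_\Gc$ is the Poulsen simplex.
\end{thm}
\begin{proof}
Each $A_i$ has an extreme KMS state that is not a character, or else has two distinct KMS characters. So we can choose $\omega_i\in K(A_i)$, depending only on the class of $i$, with $\kappa(\omega_i)\le\frac12$. By Lemmas~\ref{lem:free} and~\ref{lem:simplex}, $*_i\omega_i\in K_\Gc$ and $K_\Gc$ is a simplex.

For a second point, take the tensor product of the GNS algebras of the $\omega_i$, with one tensor factor for each class, and map all the $A_i$ of a class to that factor in the same way. The resulting KMS state has constant moment functions, so it is invariant. The images of two different $A_i$ are nontrivial and either coincide or commute, so they are not free. Hence this state differs from $*_i\omega_i$.

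The last assertion of the theorem is the uniqueness theorem of~\cite{LOS78}. The implication (i)$\implies$(ii) is clear. Also (ii)$\implies$(iii), since an isolated point of a dense subset would be isolated in the connected space $K_\Gc$.

\smallskip\noindent
(iii)$\implies$(iv). Suppose $I$ is finite and such states $\theta_i$ exist. In each class with more than one element, some $\theta_i$ is a character, and we use that character throughout the class. Then $\Theta=*_i\theta_i$ is a factor state in $K_\Gc$. Let $0\in I$ be an index such that $\theta_i$ is a character for all $i\ne0$.

For $\psi=\phi\circ\pi\in K_\Gc$, set
\[
P=\bigvee_{i\ne0}\pi_i(A_i)'',\quad Q=\pi_0(A_0)'',\quad p=\bigwedge_{i\ne0}\pi_i(p_{\theta_i}),\quad q=\pi_0(p_{\theta_0}).
\]
The projections $\pi_i(p_{\theta_i})$ lie in the centralizer, so $\phi(p^\perp)\le\sum_{i\ne0}(1-\psi_i(p_{\theta_i}))$. By Lemma~\ref{lem:isol}, if $\psi$ is close enough to $\Theta$, then $p$ is a scalar block of $P$ and $\kappa(q)=\kappa(\theta_0)\phi(q)>\phi(p^\perp)$. By Lemma~\ref{lem:rank}, $z_pq\ne0$. Thus $\psi$ dominates $\phi(z_pq\,\pi(\cdot))$, which is a nonzero multiple of $\Theta$. If $\psi$ is extreme in $K_\Gc$, then $\psi=\Theta$. So (iii) fails.

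\smallskip\noindent
(iv)$\implies$(i). Let $\psi\in K_\Gc$. After replacing it by $(1-\eps)\psi+\eps(*_i\omega_i)$, we may assume that $\kappa(\psi_i)\le1-\eps/2$ for all $i$. By Corollary~\ref{cor:many} and Lemma~\ref{lem:free}(b), any invariant KMS state satisfying
\begin{equation}\label{eq:sum}
\sum_{i\in I}(1-\kappa(\psi_i))>1
\end{equation}
is a limit of factor states in $K_\Gc$. This settles the case of infinite $I$.

Let $I$ be finite, and let $I_0$ be the set of indices $i$ such that $A_i$ has no isolated character. It is a union of classes, and is nonempty by~(iv). If it has at least two elements, then applying Lemma~\ref{lem:remove} to its classes in turn approximates $\psi$ by states satisfying~\eqref{eq:sum}.

It remains to treat the case $I_0=\{0\}$. Then $\{0\}$ is a class and, by~(iv), $A_0$ has no isolated finite dimensional state. Write $\psi=\phi\circ\pi$ and $B=*_{i\ne0}A_i$, and let $P=\pi(B)''\ne\Cpx1$. It suffices to approximate $\psi$ by states $\psi'\in K_\Gc$ that agree with $\psi$ on $B$ and satisfy
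\begin{equation}\label{eq:goal}
\kappa(\psi_0')<\tfrac12,\qquad\kappa(P)+\kappa(\psi_0')\le1.
\end{equation}
Indeed, by Theorem~\ref{thm:center} and Lemma~\ref{lem:free}(b), with $t_i=0$ for $i\ne0$, each such $\psi'$ is a limit of factor states in $K_\Gc$.

If $\kappa(P)\le\frac12$, then Lemma~\ref{lem:remove} provides these states. Otherwise, $P$ has a scalar block $p$ with $\phi(p)=\kappa(P)=1-\delta$, where $0<\delta<\frac12$. Let $\chi=*_{i\ne0}\chi_i$ be the corresponding character of $B$. Each $\chi_i$ is the only character of weight greater than $\frac12$ in $\psi_i$. So~\eqref{eq:marg} and Lemma~\ref{lem:free}(a) show that $\chi*\omega\in K_\Gc$ for every $\omega\in K(A_0)$.

Form $z_p$ with respect to $Q=\pi_0(A_0)''$. Then $\phi(z_p\pi(\cdot))=m\,(\chi*\omega)$ for $m=\phi(z_p)$ and some $\omega\in K(A_0)$. For any $\omega'\in K(A_0)$, the state
\[
\psi'=\psi-m\,(\chi*\omega)+m\,(\chi*\omega')
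\]
lies in $K_\Gc$ and agrees with $\psi$ on $B$, and it tends to $\psi$ as $\omega'\to\omega$. Its marginal on $A_0$ is $\rho+m\omega'$, where $\rho=\phi((1-z_p)\pi_0(\cdot))$.

By Lemma~\ref{lem:rank}, every finite dimensional $\theta\in\partial K(A_0)$ satisfies $\kappa(\theta)\rho(p_\theta)\le\delta$. Let $S$ be the finite set of those $\theta$ for which this quantity exceeds $\delta/2$. Approximate $\omega$ by a finite convex combination of extreme points. Replace each finite dimensional one by an average of at least $2/\delta$ distinct nearby extreme points outside $S$, which is possible because none is isolated. This gives $\omega'$ arbitrarily close to $\omega$, with $\omega'(p_\theta)=0$ for $\theta\in S$ and $\omega'(p_\theta)\le\delta/2$ for all finite dimensional $\theta$. By~\eqref{eq:kappa}, $\kappa(\psi_0')\le\delta$, and~\eqref{eq:goal} holds.
\end{proof}

\begin{cor}
Let $A$ be separable, with a KMS state that is not a character, and let $2\le n\le\infty$. The quantum symmetric KMS states on $*_1^nA$ form the Poulsen simplex if and only if $n=\infty$ or $A$ has no isolated character. The same is true for the symmetric KMS states, and for all KMS states.
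\end{cor}

\begin{remark}
The face property proved in~\cite{DDM14} does not persist for finite $n$. Suppose $\chi\ne\chi'$ are KMS characters of $A$, and let $\chi^{(k)}$ be the character of $*_1^nA$ that is $\chi'$ on the $k$-th copy and $\chi$ on the others. The moment functions of $\frac1n\sum_k\chi^{(k)}$ are linear combinations of indicator functions of the conditions that a given subset of the indices all coincide. So this average is $S_n^+$-invariant, although no $\chi^{(k)}$ is.
\end{remark}

\section{Pure quantum symmetric states}
\label{sec:pure}

We now let $\Afr=*_1^\infty A$ and drop the KMS condition. We use two results of~\cite{DKW}. By Proposition~3.1 there, copies of $A$ that are free and identically distributed with respect to a conditional expectation give a quantum symmetric state, upon composing with any state of its range. By Theorem~7.3 there, every $\psi\in\QSS(A)$ arises in this way from the reduced amalgamated free product $(*_D)_1^\infty(B,F)$, for some conditional expectation $F:B\to D$ of C$^*$-algebras, $*$-homomorphism $\theta:A\to B$ and state $\rho$ of $D$. If $A$ is separable, then $B$ may be taken separable.

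Until the last paragraph of the proof of Theorem~\ref{thm:pure}, assume that $A\ne\Cpx$ is separable. Fix separable infinite dimensional Hilbert spaces $K$ and $L$, with unit vectors $\Omega\in K$ and $\xi\in L$. Let $E:B(K\otimes L)\to B(K)$ be compression to $K\otimes\xi$. Let $(\Fc,\xi)=*_1^\infty(L,\xi)$ be the free product Hilbert space, with its left actions $\ell_i:B(L)\to B(\Fc)$.

Let $\mathcal X$ be the Polish space of representations of $A$ on $K\otimes L$, with the topology of pointwise strong convergence. For $\pi\in\mathcal X$, the maps $(\id\otimes\ell_i)\circ\pi$ define a representation $\hat\pi$ of $\Afr$ on $K\otimes\Fc$. Let $\psi_\pi$ be its vector state at $\Omega\otimes\xi$. The copies of $A$ are free and identically distributed over $B(K)$, so $\psi_\pi\in\QSS(A)$.

\begin{lemma}\label{lem:onto}
The map $\pi\mapsto\psi_\pi$ is a continuous surjection from $\mathcal X$ onto $\QSS(A)$.
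\end{lemma}
\begin{proof}
Continuity is clear. Let $\psi$ come from $(B,D,F,\theta,\rho)$, with $B$ separable, and write $L^2(B,F)=D\oplus Y$ as $D$-bimodules. Put $K_0=L^2(D,\rho)$ and $K_{m+1}=Y\otimes_DK_m$. Identify $K$ with $(\bigoplus_mK_m)\otimes\ell^2$ in such a way that $\Omega$ is the cyclic vector in a copy of $K_0$. As representations of $D$, we have
\[
(Y\otimes_DK)\oplus K\cong K\cong K\otimes(L\ominus\Cpx\xi).
\]
Hence we may identify $K\otimes L$ with $(L^2(B,F)\otimes_DK)\oplus K$ as representations of $D$, so that $K\otimes\xi$ corresponds to $D\otimes_DK$.

Let $\pi$ act through $\theta$ on $L^2(B,F)\otimes_DK$ and arbitrarily on the last summand. Then, as operators on $K$,
\[
E\big(\pi(a_1)d_1\cdots d_{m-1}\pi(a_m)\big)=F\big(\theta(a_1)d_1\cdots d_{m-1}\theta(a_m)\big)
\]
for all $a_j\in A$ and $d_j\in D$. Freeness with amalgamation determines all mixed moments from these quantities, so $\psi_\pi=\psi$.
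\end{proof}

Fix a self-adjoint $a\in A$ whose spectrum has minimum $0$ and maximum $1$. For $\pi\in\mathcal X$, put
\[
h=\pi(a),\qquad x=E(h),\qquad y=E\big(h(x\otimes1)h\big).
\]
Let $\mathcal X_1$ be the set of those $\pi$ for which $x$ and $y$ act irreducibly on $K$. Let $\mathcal X_2$ be the set of those for which the entries of $h$, regarded as a matrix over $B(L)$ by means of a fixed basis of $K$, act irreducibly on $L$.

\begin{lemma}\label{lem:generic}
The sets $\mathcal X_1$ and $\mathcal X_2$ are dense $G_\delta$ subsets of $\mathcal X$.
\end{lemma}
\begin{proof}
A sequence of contractions acts irreducibly if and only if a fixed unit vector is cyclic and defines a pure state on the universal C$^*$-algebra of a sequence of contractions. Both conditions are $G_\delta$ in the strong$^*$ topology. Since the operators in question depend continuously on $\pi$, the two sets are $G_\delta$.

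Let $\pi\in\mathcal X$. Take isometries $V_n$ of $K$ that have infinite dimensional cokernels and converge strongly to $1$. Transport $\pi$ to $V_nK\otimes L$. On the orthogonal complement, which is a sum of infinitely many copies of $L$, place $\bigoplus_kW_k\pi_0(\cdot)W_k^*$, where $\pi_0$ is a faithful representation on $L$ and $(W_k)$ is strongly dense in the unitary group of $L$. The resulting representations converge to $\pi$. They lie in $\mathcal X_2$, because the unitary conjugates of the nonscalar operator $\pi_0(a)$ generate $B(L)$.

For $\mathcal X_1$, let $0<\eps<1$. By the Weyl--von Neumann theorem, there is an operator $T$ with $\frac14\le T\le\frac34$ such that $x'=(1-\eps)x+\eps T$ has an orthonormal basis $(e_j)$ of eigenvectors with distinct eigenvalues. Choose states $\omega_0,\omega_1$ of $A$ with $\omega_0(a)=0$ and $\omega_1(a)=1$. The unital completely positive map
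\[
\Phi(b)=\omega_0(b)(1-T)+\omega_1(b)T
\]
satisfies $\Phi(a)=\Phi(a^2)=T$. By Stinespring's theorem, after adding a summand, $\Phi$ is the compression to $K\otimes\eta$ of a representation $\nu$ on $K\otimes L'$, where $L'$ is separable and infinite dimensional and $\eta\in L'$ is a unit vector. Write
\[
\nu(a)(k\otimes\eta)=Tk\otimes\eta+Ck,\qquad C:K\to K\otimes(L'\ominus\Cpx\eta).
\]
Then $C^*C=T-T^2$, so $C$ is injective. We may conjugate $\nu$ by any unitary $W$ of $K\otimes(L'\ominus\Cpx\eta)$, extended by the identity. This keeps $\Phi$ and replaces $C$ by $WC$.

Consider $\pi\oplus\nu$ on $K\otimes(L\oplus L')$, with $\xi'=\sqrt{1-\eps}\,\xi+\sqrt\eps\,\eta$ in place of $\xi$. The operators corresponding to $x$ and $y$ are $x'$ and
\[
y'=(1-\eps)E\big(h(x'\otimes1)h\big)+\eps Tx'T+\eps C^*W^*(x'\otimes1)WC.
\]
We claim that, for each $j$, the norm closed set of those $W$ with $\langle y'e_1,e_j\rangle=0$ is nowhere dense. Otherwise, by analyticity along the curves $W_0e^{\ii rS}$ with $S=S^*$, the function $W\mapsto\langle(x'\otimes1)WCe_1,WCe_j\rangle$ would be constant. Differentiating shows that every $W^*(x'\otimes1)W$ would then commute with the nonzero rank one operator $\langle\,\cdot\,,Ce_j\rangle Ce_1$. So $WCe_1$ would be an eigenvector of $x'\otimes1$ for every $W$, which is impossible since $x'$ is not scalar.

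By Baire's theorem, we can choose $W$ so that $\langle y'e_1,e_j\rangle\ne0$ for all $j$. An operator commuting with $x'$ is diagonal, and if it also commutes with $y'$, then it is scalar. So $x'$ and $y'$ act irreducibly.

Finally, carry this out for a sequence $\eps_n\to0$. Choose unitaries from $L\oplus L'$ onto $L$ that send $\xi_n'$ to $\xi$ and whose restrictions to $L$ converge strongly to the identity. Transporting the representations $\pi\oplus\nu_n$ by these unitaries gives elements of $\mathcal X_1$ that converge to $\pi$.
\end{proof}

\begin{thm}\label{thm:pure}
For every unital C$^*$-algebra $A$, the extreme points of $\QSS(A)$ are dense in $\QSS(A)$. If $A$ is separable, then the quantum symmetric states that are pure on $*_1^\infty A$ form a dense $G_\delta$ subset of $\QSS(A)$.
\end{thm}
\begin{proof}
The case $A=\Cpx$ is trivial. Let $A\ne\Cpx$ be separable and let $\pi\in\mathcal X_1\cap\mathcal X_2$. We show that $\hat\pi$ is irreducible.

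For every $b\in B(K\otimes L)$, the operators $(\id\otimes\ell_i)(b)$ converge weakly to $E(b)\otimes1$ as $i\to\infty$. Hence $\hat\pi(\Afr)''$ contains $x\otimes1$, and then also $y\otimes1$. Since $\pi\in\mathcal X_1$, it contains $B(K)\otimes1$. Since $\pi\in\mathcal X_2$, it then contains $1\otimes\ell_i(B(L))$ for all $i$.

If $e\in B(L)$ is the projection onto $\Cpx\xi$, then $\bigwedge_i\ell_i(e)$ is the rank one projection onto the cyclic vector $\xi\in\Fc$. So the algebras $\ell_i(B(L))$ generate $B(\Fc)$. Thus $\hat\pi$ is irreducible and $\psi_\pi$ is pure. By Lemmas~\ref{lem:onto} and~\ref{lem:generic} and Baire's theorem, such states are dense in $\QSS(A)$. The pure states of a separable C$^*$-algebra form a $G_\delta$ set, so the second assertion follows.

Now let $A$ be arbitrary, and let $A_0\ne\Cpx$ be a separable subalgebra. The restriction map $\QSS(A)\to\QSS(A_0)$ is continuous and affine. It is also onto. Indeed, a representation $\pi$ of $A_0$ on $K\otimes L$ is a summand of the restriction of a representation of $A$, which we may take to act on $K\otimes(L\oplus L'')$ for a large enough $L''$. The quantum symmetric state defined by the latter restricts to $\psi_\pi$. So the preimage of an extreme point of $\QSS(A_0)$ is a nonempty closed face of $\QSS(A)$, and it contains an extreme point. Every nonempty open subset of $\QSS(A)$ contains the preimage of a nonempty open subset of some $\QSS(A_0)$, and the theorem follows.
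\end{proof}

\begin{remark}
Unlike Theorem~\ref{thm:main}, the proof of Theorem~\ref{thm:pure} depends on the de Finetti theorem. We have not determined when the extreme points are dense among all $S_n^+$-invariant states on $*_1^nA$, for finite $n$ and without the KMS condition.
\end{remark}

\end{document}
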